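\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools,bbm,url}

\newcommand{\simcid}{C_{\mathrm{id}}^{\mathrm{sim}}}
\newcommand{\cid}{C_{\mathrm{id}}}
\newcommand{\cst}{C_{\mathrm{st}}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\alx}{\mathcal{X}}
\newcommand{\alz}{\mathcal{Z}}
\newcommand{\hi}{\mathcal{H}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rect}{Box}
\DeclareMathOperator*{\avg}{avg}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{The Identification Capacity of General Classical-Quantum Multiple Access Channels and the Sharp Range of the Strong Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
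\maketitle

\begin{abstract}
Boche and Diadamo \cite{sim_id,stoch} state that simultaneous identification and transmission have the same capacity region over a memoryless classical-quantum channel with two senders. We prove this equality for any number $K$ of senders, for channels with arbitrary memory, and with no simultaneity condition on the decoder. The converse turns an identification code with errors $\lambda_1,\lambda_2$ into a transmission code with error essentially $\lambda_1+K\lambda_2$. For memoryless channels this gives a strong converse whenever $\lambda_1+K\lambda_2<1$, and we show that this range cannot be enlarged.
\end{abstract}

\section{Introduction}
In message identification the receiver has one message in mind and only has to decide whether it was sent. Ahlswede and Dueck \cite{ad} show that the number of messages can then be doubly exponential in the block-length, with a rate given by the transmission capacity. Han and Verd\'u \cite{hv} prove the strong converse: no higher rate is possible while the two errors satisfy $\lambda_1+\lambda_2<1$. With a quantum output, the tests for different messages may be incompatible. L\"ober \cite{loeber} treats simultaneous codes, in which all tests come from one measurement, and Ahlswede and Winter \cite{aw} remove this restriction for memoryless channels with one sender. For two senders, Boche and Diadamo \cite{sim_id,stoch} treat memoryless channels, simultaneous codes and vanishing errors.

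Channels with memory are difficult even when the output is classical. Steinberg's converse for such channels \cite{steinberg} has a gap, reported by Hayashi \cite[Remark 2]{hayashi}. Watanabe \cite{watanabe} closes it for one classical sender. For two classical senders, Oohama \cite{oohama} records the gap as unresolved and gives an outer bound, which meets the transmission region under an additional assumption on the information spectrum.

In this work we prove that the identification and transmission regions agree for every classical-quantum multiple access channel with finite input alphabets. To our knowledge this is new in each of three special cases: non-simultaneous codes for memoryless channels with two senders, general classical channels with two senders, and non-simultaneous codes for general classical-quantum channels with one sender. We also find the exact range of errors in which the equality persists for all memoryless channels. For $K\geq2$ it is smaller than the familiar range $\lambda_1+\lambda_2<1$. After fixing the models we state the theorems, and then prove their direct and converse parts.

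\section{Notation and Definitions}
Alphabets are finite, Hilbert spaces are finite dimensional, and logarithms are binary. We write $[n]=\{1,\dots,n\}$, and $[L]=[L_1]\times\dots\times[L_K]$ for a tuple $L$. The subscript $-i$ deletes the $i$-th entry of a tuple, and $\avg$ is a uniform average. The states on $\hi$ form the set $\mathcal S(\hi)$. The trace, Hilbert--Schmidt and operator norms are $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$. The positive part of a Hermitian operator $A$ is $A_+$, and inverses are taken on the support.

\begin{definition}[CQ-MAC]
A classical-quantum multiple access channel (CQ-MAC) with $K\geq 1$ senders is any sequence $\bW$ of maps
\[
W^k:\alx_1^k\times\dots\times\alx_K^k\to\mathcal S(\hi^{\otimes k}),\qquad k\in\mathbb N .
\]
It is memoryless if $W^k=W^{\otimes k}$ for a single map $W$, which then also names the channel.
\end{definition}

We extend $W^k$ multilinearly to input distributions. A list of words used as an argument stands for its empirical distribution.

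\begin{definition}[$(k,L)$-code]
A $(k,L)$-code consists of distributions $P^i_a$ on $\alx_i^k$, for $i\in[K]$ and $a\in[L_i]$, and operators $D_l\geq0$, $l\in[L]$, with $\sum_lD_l\leq\one$. Its maximal error $e$ and average error $\bar e$ are the maximum and the average over $l$ of
\[
1-\tr D_lW^k(P^1_{l_1},\dots,P^K_{l_K}).
\]
The code is deterministic if every $P^i_a$ is a point mass.
\end{definition}

Completing $(D_l)$ to a POVM does not increase either error.

\begin{definition}[$(k,M)$-ID-code]
A $(k,M)$-ID-code consists of distributions $P^i_a$ on $\alx_i^k$, for $a\in[M_i]$, and tests $0\leq I_m\leq\one$, $m\in[M]$. With $P_m=(P^1_{m_1},\dots,P^K_{m_K})$, its errors are
\[
e_1=\max_m\big(1-\tr I_mW^k(P_m)\big),\qquad e_2=\max_{m\neq m'}\tr I_mW^k(P_{m'}).
\]
The code is simultaneous if there are a POVM $(E_r)$, indexed by a product of $K$ finite sets, and subsets $A^i_a$ of the $i$-th set, such that $I_m$ is the sum of the $E_r$ over $r\in A^1_{m_1}\times\dots\times A^K_{m_K}$.
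\end{definition}

\begin{definition}[Transmission regions]
A tuple $R\in[0,\infty)^K$ lies in $C(\bW,\lambda)$ if some sequence of deterministic $(k,L)$-codes satisfies
\[
\liminf_k\tfrac1k\log L_i\geq R_i\ \text{ for all } i,\qquad \limsup_k\bar e\leq\lambda .
\]
Allowing stochastic encoders and replacing $\bar e$ by $e$ defines $\cst(\bW,\lambda)$.
\end{definition}

\begin{definition}[Identification regions]
A tuple $R\in[0,\infty)^K$ lies in $\cid(\bW,\lambda_1,\lambda_2)$ if some sequence of $(k,M)$-ID-codes satisfies
\[
\liminf_k\tfrac1k\log\log(2M_i)\geq R_i\ \text{ for all } i,\qquad \limsup_ke_1\leq\lambda_1,\qquad\limsup_ke_2\leq\lambda_2 .
\]
Restricting to simultaneous codes defines $\simcid(\bW,\lambda_1,\lambda_2)$.
\end{definition}

We omit the error arguments when they are all zero. For $K=2$ these are then the regions of \cite{stoch}, except that the factor $2$ assigns rate zero to a sender with a single message.

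\section{Capacity Theorems}
Throughout, $\lambda_1,\lambda_2\in[0,1)$.

\begin{theorem}\label{main}
For every CQ-MAC $\bW$ with $K$ senders,
\[
C(\bW,\lambda_1)=\cst(\bW,\lambda_1)\subseteq\simcid(\bW,\lambda_1,\lambda_2)\subseteq\cid(\bW,\lambda_1,\lambda_2)\subseteq C(\bW,\lambda_1+K\lambda_2).
\]
All five regions thus coincide when $\lambda_2=0$. In particular,
\[
C(\bW)=\cst(\bW)=\simcid(\bW)=\cid(\bW).
\]
\end{theorem}

The capacity theorem of \cite{stoch} is the middle equality of the last line for a memoryless channel with $K=2$. For two senders, Kubo and Nagaoka \cite{kn} give an information-spectrum formula for $C(\bW,\lambda)$. By Theorem~\ref{main} it is also a formula for $\cid(\bW,\lambda,0)$.

For memoryless $W$, Winter \cite{winter} shows that $C(W)$ is the closure of the set of $R\geq0$ with
\begin{equation}\label{region}
\sum_{i\in J}R_i\leq\sum_tw_t\,I_{\pi_t}(X_J;B\,|\,X_{J^c})\qquad\text{for all }J\subseteq[K],
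\end{equation}
for some finite family of product input distributions $\pi_t$ and probability weights $w_t$. Here $B$ is the output system.

\begin{theorem}\label{sharp}
(i) If $W$ is memoryless and $\lambda_1+K\lambda_2<1$, then
\[
\simcid(W,\lambda_1,\lambda_2)=\cid(W,\lambda_1,\lambda_2)=C(W).
\]
(ii) For each $K\geq2$ there is a classical memoryless channel $S_K$ such that $\simcid(S_K,\lambda_1,\lambda_2)\supsetneq C(S_K)$ whenever $\lambda_1+K\lambda_2\geq1$.
\end{theorem}

For two senders we can also describe what happens past the threshold. Let $\rect(W)=[0,C_1]\times[0,C_2]$ be the smallest such rectangle containing $C(W)$.

\begin{theorem}\label{two}
Let $K=2$ and $\lambda_1+\lambda_2<1\leq\lambda_1+2\lambda_2$.

(i) If $\lambda_1+\lambda_2\geq3/4$, then $\simcid(W,\lambda_1,\lambda_2)=\cid(W,\lambda_1,\lambda_2)=\rect(W)$ for every memoryless $W$.

(ii) If $\lambda_1+\lambda_2<3/4$, then $C(W)$ does not determine the identification regions. The channel $S_2$ and the binary channel $x_1\oplus x_2$ both have the triangle $R_1+R_2\leq1$ as transmission region. Both identification regions equal $[0,1]^2$ for the first channel and equal the triangle for the second.
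\end{theorem}

So for two senders, the strong converse fails somewhere in the range $\lambda_1+\lambda_2<1$ unless $C(W)$ is a rectangle. We do not determine the regions of every channel in case (ii), or past the threshold when $K\geq3$.

\section{Proof of Achievability}
\begin{theorem}\label{ach}
For every CQ-MAC $\bW$, $\;C(\bW,\lambda)=\cst(\bW,\lambda)\subseteq\simcid(\bW,\lambda,0)$.
\end{theorem}

The ideas here are standard. See \cite{cai} for maximal error with stochastic encoders on classical channels, \cite{hayashi} for one classical sender, and \cite{loeber,stoch} for the subset construction. We give a full proof because the encoders used for $C\subseteq\cst$ in \cite{stoch} do not depend on the message, and because $e_2$ must vanish even when $\lambda>0$.

\begin{lemma}[{\cite[Lemma 3.1]{loeber}}]\label{sets}
For each $\epsilon\in(0,1)$ there is $a>0$ such that every set of $N$ elements has at least $2^{\lfloor aN\rfloor}/N$ subsets of size $\lfloor aN\rfloor$, any two of which share at most $\epsilon\lfloor aN\rfloor$ elements.
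\end{lemma}

\begin{proof}[Proof of Theorem \ref{ach}]
Drawing one codeword from each encoding distribution preserves the average error in expectation. Hence $\cst(\bW,\lambda)\subseteq C(\bW,\lambda)$.

Now take deterministic codes achieving $R\in C(\bW,\lambda)$. A sender with $R_i=0$ is fixed to its best codeword and given a single message, so assume that all $R_i>0$. Put $N_i=\lfloor\min\{L_i/k^3,2^{kR_i}\}\rfloor$.

Retain a uniformly random set of $k^2N_i$ indices of each sender. Treat an outcome outside the retained product set as an erasure, and call a retained but wrong outcome a false decision. The new average error $\bar e'$, erasures included, has expectation $\bar e$. Given that one tuple is retained, any other is retained with probability at most $1/k$. So the average probability $\bar f$ of a false decision has expectation at most $1/k$. Some choice therefore has $\bar e'+\sqrt k\,\bar f\leq\bar e+1/\sqrt k$, which gives $\bar e'\leq\bar e+o(1)$ and $\bar f=o(1)$.

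Label the retained indices of sender $i$ by $[k^2]\times\mathbb Z_{N_i}$, and draw independent uniform shifts $s_{ij}\in\mathbb Z_{N_i}$, $j\in[k^2]$. To send $n\in\mathbb Z_{N_i}$, sender $i$ picks $j$ uniformly and uses the index $(j,n+s_{ij})$. The receiver decodes the indices and undoes the shifts.

For a fixed message tuple, the probabilities of an index error and of a false decision have means $\bar e'$ and $\bar f$ over the shifts. Each changes by at most $k^{-2}$ when one shift changes. By McDiarmid's inequality \cite{mcd}, each exceeds its mean by $k^{-1/4}$ with probability at most $\exp(-2k^{3/2}/K)$. There are only $2^{O(k)}$ message tuples. Hence some shifts give every tuple error at most $\bar e+o(1)$ and false-decision probability $o(1)$. This shows $R\in\cst(\bW,\lambda)$.

Finally, take subsets $A^i_a\subseteq\mathbb Z_{N_i}$ from Lemma~\ref{sets}. Sender $i$ transmits a uniform element of $A^i_{m_i}$, and the test for $m$ accepts if the decoded tuple lies in $\prod_iA^i_{m_i}$. This code is simultaneous, has rates $R$, and has $e_1\leq\bar e+o(1)$. If $m'\neq m$ is sent, the transmitted tuple lies in $\prod_iA^i_{m_i}$ with probability at most $\epsilon$. Otherwise acceptance requires a false decision. Thus $e_2\leq\epsilon+o(1)$, and we let $\epsilon\to0$ slowly with $k$.
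\end{proof}

Past the threshold, the senders gain by leaving it to chance whose message is lost.

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Sender $i$ of $S_K$ inputs $(v_i,x_i)\in\mathbb Z_K\times\{0,1\}$. The output is $(x_1,\dots,x_K)$ with its $j$-th bit deleted, where $j\equiv\sum_iv_i\pmod K$. It has $K-1$ bits, so $(1,\dots,1)\notin C(S_K)$.

Let each sender draw $v_i$ uniformly and keep it for the whole block, so that $j$ is uniform. In channel use $t\leq K$, only sender $t$ sends the bit $1$. The output is all zero exactly when $t=j$, which reveals $j$. Sender $i$ then transmits a uniform word of a set $A^i_{m_i}\subseteq\{0,1\}^{k-K}$ from Lemma~\ref{sets}.

The receiver records the $K-1$ surviving words and writes $*$ in position $j$. With probability $\lambda_1$ it erases the record. The test for $m$ accepts the records in $\prod_i(A^i_{m_i}\cup\{*\})$, so the code is simultaneous and $e_1=\lambda_1$. If the message sent differs from $m$ in position $i$, acceptance requires $j=i$ or a word in the intersection of two different sets. Hence $e_2\leq(1-\lambda_1)/K+\epsilon\leq\lambda_2+\epsilon$. Letting $\epsilon\to0$ slowly gives $[0,1]^K\subseteq\simcid(S_K,\lambda_1,\lambda_2)$. This region also contains $C(S_K)$, by Theorem~\ref{ach}.
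\end{proof}

\begin{proof}[Proof of Theorem \ref{two}, direct part]
In case (ii), both channels have a one-bit output that either sender can control, so time sharing shows that their transmission region is the triangle. The direct statements follow from the two preceding proofs.

For (i) we use random access as in slotted ALOHA. If $C_1C_2=0$ then $\rect(W)=C(W)$, so assume $C_1,C_2>0$. By \eqref{region}, each sender has an idle letter which leaves the other sender $i$ a single-user channel of capacity $C_i$.

Each sender tosses a fair coin to become active or idle, and reports the result in a preamble of length $o(k)$ with vanishing error. An idle sender then repeats its idle letter. An active sender $i$ transmits a uniform element of a set $A^i_{m_i}$ from Lemma~\ref{sets}, using a single-user code of rate $C_i-o(1)$ and vanishing maximal error.

If exactly one sender is active, the receiver decodes it, writes $*$ for the other, and keeps this record with probability $a$. In the other cases it keeps the record $(*,*)$ with probability $b$. Records that are not kept are erased. With the acceptance sets $\prod_i(A^i_{m_i}\cup\{*\})$,
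\[
e_1\leq1-\tfrac a2-\tfrac b2+o(1),\qquad e_2\leq\tfrac a4+\tfrac b2+\epsilon+o(1).
\]
For $\lambda_1\geq1/2$ take $(a,b)=(2-2\lambda_1,0)$, and otherwise take $(a,b)=(1,1-2\lambda_1)$. As $\epsilon\to0$, the error bounds tend to $(\lambda_1,(1-\lambda_1)/2)$ and $(\lambda_1,3/4-\lambda_1)$ respectively. In both cases the second entry is at most $\lambda_2$.
\end{proof}

\section{Proof of the Converse}
The converse rests on a statement about a single block.

\begin{theorem}\label{conv}
For every $K$ and $\eta>0$ there is a constant $c=c(K,\eta)$ with the following property. Suppose a CQ-MAC has a $(k,M)$-ID-code with errors $e_1,e_2$, in which $K'$ senders have more than one message. Then it has a deterministic $(k,L)$-code with
\[
L_i\geq\frac{\log M_i}{c\,k\log(2|\alx_i|)}\ \text{ for all }i,\qquad \bar e\leq e_1+K'e_2+\eta .
\]
\end{theorem}

Write $V=W^k$ and $\alz_i=\alx_i^k$, and fix an integer $q\geq2$. Until Theorem~\ref{conv} is proved, constants in $O(\cdot)$ depend only on $K$.

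Given input distributions $P=(P^1,\dots,P^K)$ and lengths $n=(n_1,\dots,n_K)$, let $Y_i$ be a list of $n_i$ samples from $P^i$, all samples being independent. Operator-valued functions of these lists form a Hilbert space with $\tn{f}^2=\E\|f\|_2^2$. The expectations $\sE_i$ over the single lists $Y_i$ are commuting orthogonal projections on this space. Define
\[
\xi=\sqrt{V(Y_1,\dots,Y_K)},\qquad \theta(P,n)=\tn{(1-\sE_1)\cdots(1-\sE_K)\,\xi}^2 .
\]
This is the weight of the top term in the Hoeffding decomposition \cite{hoeffding} of the square root of the output state. Lemma~\ref{large} shows that an ID-code makes $\theta$ large. Lemmas~\ref{split}--\ref{code} then construct a transmission code whose success probability is nearly $\theta$.

\begin{lemma}\label{large}
If an ID-code satisfies $M_i\geq q|\alz_i|^{qn_i}$ for all $i$, then
\[
\avg_m\theta(P_m,n)\geq1-e_1-Ke_2-5K/\sqrt q .
\]
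\end{lemma}

\begin{proof}
Commuting projections satisfy $1\leq\prod_i(1-\sE_i)+\sum_i\sE_i$. Apply this to $\sqrt{I_m}\,\xi$, with lists drawn according to $P_m$. Since $\E\,\xi^2=V(P_m)$ and $I_m\leq\one$,
\begin{equation}\label{bonf}
1-e_1\leq\tn{\sqrt{I_m}\,\xi}^2\leq\theta(P_m,n)+\sum_i\tn{\sqrt{I_m}\,\sE_i\xi}^2 .
\end{equation}

Fix $i$ and $m_{-i}$. Each value $y\in\alz_i^{n_i}$ of the $i$-th list gives a unit vector $\xi(y,\cdot)$ in the Hilbert space of functions of $Y_{-i}$. Neither this space nor these vectors depend on $m_i$. Their mean under message $m_i$ is $g(m_i)\coloneqq\sE_i\xi$.

We use Maurey's sampling argument \cite{pisier}. The average of $q$ independent copies of $\xi(Y_i,\cdot)$ has mean squared distance at most $1/q$ from $g(m_i)$. So we can assign to each $m_i$ a $q$-tuple of lists whose average vector is within $1/\sqrt q$ of $g(m_i)$. There are at most $M_i/q$ such tuples. Hence all but a fraction $1/q$ of the $m_i$ share their tuple with some $m_i'\neq m_i$, and then $\tn{g(m_i)-g(m_i')}\leq2/\sqrt q$.

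Both vectors have norm at most one. With $m'=(m_i',m_{-i})$, convexity of the squared norm gives
\[
\tn{\sqrt{I_m}\,g(m_i)}^2\leq\tn{\sqrt{I_m}\,g(m_i')}^2+\frac4{\sqrt q}\leq\tr I_mV(P_{m'})+\frac4{\sqrt q}\leq e_2+\frac4{\sqrt q}.
\]
For the remaining $m_i$ the left side is at most one. Averaging \eqref{bonf} over $m$ finishes the proof.
\end{proof}

The next lemma splits a family of states into a part that can be decoded and a part that averages out. The use of $\rho\leq t\sigma+(\rho-t\sigma)_+$ is in the spirit of \cite{dr}, and optimizing the reference state follows the minimax approach of \cite{watanabe}.

\begin{lemma}\label{split}
Let $(\rho_z)$ be a finite family of states and $Z$ a random index. Define the non-increasing function
\[
\beta(t)=\min_{\sigma\text{ a state}}\E\tr(\rho_Z-t\sigma)_+\in[0,1].
\]
For $T\geq2t>0$ there are a state $\sigma$, projections $Q_z$ and operators $F_z$ such that
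\[
\E Q_Z\leq\frac2T\one,\qquad F_z\rho_zF_z^\dagger\leq t\one,\qquad \E\big\|(\one-Q_Z-\sqrt\sigma F_Z)\sqrt{\rho_Z}\big\|_2^2\leq2\big(\beta(t)-\beta(T)\big).
\]
\end{lemma}

\begin{proof}
Let $\sigma$ attain $\beta(t)$. Put $\Delta_z=(\rho_z-t\sigma)_+$ and $S_z=t\sigma+\Delta_z$, so that $\rho_z\leq S_z$. By the minimax theorem,
\[
\beta(T)=\max_{0\leq\Lambda_z\leq\one}\big(\E\tr\Lambda_Z\rho_Z-T\|\E\Lambda_Z\|_\infty\big).
\]
Let $(\Lambda_z)$ attain this maximum. Since $\beta(T)\geq0$, we have $\|\E\Lambda_Z\|_\infty\leq1/T$. Since $\rho_z\leq S_z$ and $T\geq2t$, we also have $\beta(T)\leq\E\tr\Lambda_Z\Delta_Z-t\,\E\tr\Lambda_Z\sigma$.

Let $Q_z$ be the spectral projection of $\Lambda_z$ for $(1/2,1]$. Then $Q_z\leq2\Lambda_z$ and $\one-Q_z\leq2(\one-\Lambda_z)$. This gives the first claim, and also
\begin{equation}\label{gap}
\E\big[\tr(\one-Q_Z)\Delta_Z+t\tr Q_Z\sigma\big]\leq2\big(\beta(t)-\beta(T)\big).
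\end{equation}

If $0\leq A\leq S$, then $\sqrt AS^{-1}\sqrt A\leq\one$ and so $AS^{-1}A\leq A$. Hence $F_z=t\sqrt\sigma S_z^{-1}$ satisfies the second claim. Moreover $\sqrt{\rho_z}=a+b$, where
\[
a=t\sigma S_z^{-1}\sqrt{\rho_z},\quad aa^\dagger\leq t\sigma,\qquad b=\Delta_zS_z^{-1}\sqrt{\rho_z},\quad bb^\dagger\leq\Delta_z .
\]
Now $(\one-Q_z-\sqrt\sigma F_z)\sqrt{\rho_z}=(\one-Q_z)b-Q_za$. The two terms are orthogonal, so \eqref{gap} gives the third claim.
\end{proof}

When a Hilbert space is enlarged, we extend its operators by zero.

\begin{lemma}\label{orth}
For any projections $Q_1,\dots,Q_N$ there are mutually orthogonal projections $\Pi_1,\dots,\Pi_N$ on a larger space such that every operator $v$ on the original space with $\|v\|_2\leq1$ satisfies
\[
\|(\Pi_a-Q_a)v\|_2^2\leq\sum_{j<a}\|Q_j(\one-Q_a)v\|_2^2+2\Big(\sum_{j<a}\|Q_jQ_av\|_2^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
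Put $U_a=(\one-Q_{a-1})\cdots(\one-Q_1)$. The operators $U_a^\dagger Q_aU_a=U_a^\dagger U_a-U_{a+1}^\dagger U_{a+1}$ sum to at most $\one$. By Naimark's theorem they are the compressions of mutually orthogonal projections $\Pi_a$. From $\one-U_{a+1}=Q_a+(\one-Q_a)(\one-U_a)$, induction gives Sen's bound \cite{sen}
\[
\|(\one-U_a)w\|_2^2\leq\sum_{j<a}\|Q_jw\|_2^2 .
\]

With $v'=(\one-Q_a)v$ and $v''=Q_av$, we have $\|(\Pi_a-Q_a)v\|_2^2=\|\Pi_av'\|_2^2+\|(\one-\Pi_a)v''\|_2^2$. The first term is $\|Q_a(U_a-\one)v'\|_2^2\leq\|(\one-U_a)v'\|_2^2$. The second is $\|v''\|_2^2-\|Q_aU_av''\|_2^2\leq2\|(\one-U_a)v''\|_2$. Apply Sen's bound to both.
\end{proof}

\begin{lemma}\label{root}
Let $\tau_1,\dots,\tau_q$ be states, $\Pi_1,\dots,\Pi_q$ mutually orthogonal projections, and $\Omega$ any operator. Put $\kappa=\avg_b\|(\one-\Pi_b)\tau_b-\Omega\|_1$. Then
\[
\avg_b\big\|(\one-\Pi_b)\sqrt{\tau_b}-\avg_{b'}\sqrt{\tau_{b'}}\big\|_2^2\leq50\,(\kappa+1/\sqrt q).
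\]
\end{lemma}

\begin{proof}
Replace $\Omega$ by $\avg_b(\one-\Pi_b)\tau_b$. This at most doubles $\kappa$ and ensures $\|\Omega\|_1\leq1$. Factor $\Omega=\Omega_1\Omega_2$ with $\|\Omega_1\|_2,\|\Omega_2\|_2\leq1$. Then $\avg_b\|\Omega\Pi_b\|_1\leq\avg_b\|\Omega_2\Pi_b\|_2\leq1/\sqrt q$.

Put $\delta=2\kappa+1/\sqrt q$, $\mu_b=(\one-\Pi_b)\tau_b(\one-\Pi_b)$ and $\nu_b=\Pi_b\tau_b\Pi_b$. The triangle inequality gives
\[
\avg_b\|(\one-\Pi_b)\tau_b\Pi_b\|_1\leq\delta,\qquad\avg_b\|\mu_b-\Omega\|_1\leq\delta .
\]
Let $r_b=\sqrt{\tau_b}-\sqrt{\mu_b}-\sqrt{\nu_b}=\sqrt{\tau_b}-\sqrt{\mu_b+\nu_b}$. The Powers--St{\o}rmer inequality $\|\sqrt A-\sqrt B\|_2^2\leq\|A-B\|_1$ \cite{ps} gives $\avg_b\|r_b\|_2^2\leq2\delta$ and
\[
\avg_b\big\|\sqrt{\mu_b}-\avg_{b'}\sqrt{\mu_{b'}}\big\|_2^2=\tfrac12\avg_{b,b'}\|\sqrt{\mu_b}-\sqrt{\mu_{b'}}\|_2^2\leq\delta .
\]
The $\nu_b$ have orthogonal supports, so $\|\avg_b\sqrt{\nu_b}\|_2^2\leq1/q\leq\delta$. The operator in the claim equals
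\[
\big(\sqrt{\mu_b}-\avg_{b'}\sqrt{\mu_{b'}}\big)+(\one-\Pi_b)r_b-\avg_{b'}r_{b'}-\avg_{b'}\sqrt{\nu_{b'}} .
\]
Its root mean square norm is therefore at most $(2+2\sqrt2)\sqrt\delta\leq5\sqrt\delta$.
\end{proof}

Given $P$ and $n$, draw independent codebooks $X_i=(X_i(1),\dots,X_i(L_i))$ of $L_i=qn_i$ independent samples from $P^i$. Let $\beta_i(t)$ be the expectation over $X_{-i}$ of the function $\beta(t)$ of Lemma~\ref{split}, taken for $\rho_z=V(z,X_{-i})$ and $Z\sim P^i$. The function $\beta_i$ does not depend on $n_i$. Set
\[
\gamma_i=\beta_i(n_iq^{-K})-\beta_i(n_iq^3)+1/q .
\]

\begin{lemma}\label{code}
There is a deterministic code with $L_i=qn_i$ and
\[
1-\bar e\geq\theta(P,n)-O\Big(\sum_i\gamma_i^{1/4}\Big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the decoder.} For sender $i$, apply Lemma~\ref{split} to $\rho_z=V(z,X_{-i})$ with $t=n_iq^{-K}$ and $T=n_iq^3$. The resulting $\sigma$, $Q_z$ and $F_z$ depend only on $X_{-i}$. Lemma~\ref{orth} turns the projections $Q_{X_i(a)}$, $a\in[L_i]$, into mutually orthogonal projections $\Pi^i_a$. We place all $K$ families in one space containing the output space.

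Given $X_{-i}$, the words of $X_i$ are independent and $\E Q_Z\leq(2/T)\one$. So for $v=\sqrt{\rho_{X_i(a)}}$, each sum in Lemma~\ref{orth} has expectation at most $2L_i/T=2/q^2$. Together with Lemma~\ref{split}, this gives
\begin{equation}\label{fine}
\E\big\|(\one-\Pi^i_a-\sqrt\sigma F_{X_i(a)})\sqrt{\rho_{X_i(a)}}\big\|_2^2=O(\gamma_i).
\end{equation}

The receiver measures the $K$ families one after another. Compressed to the output space, this is a valid decoder. With $V_l=V(X_1(l_1),\dots,X_K(l_K))$, its expected success probability is
\[
p=\E\avg_l\big\|\Pi^K_{l_K}\cdots\Pi^1_{l_1}\sqrt{V_l}\big\|_2^2 .
\]

\emph{Step 2: passing to blocks.} For the analysis, split each $[L_i]$ uniformly at random into $q$ labelled blocks of size $n_i$, independently of the codebooks. Let $\hat\Pi^i_b$ be the sum of the $\Pi^i_a$ over block $b$, and let $b(a)$ be the block containing $a$. Any other index lies in that block with probability at most $1/q$. So if $w$ depends only on the codebooks and $\|w\|_2\leq1$, then
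\begin{equation}\label{block}
\E\|(\hat\Pi^i_{b(a)}-\Pi^i_a)w\|_2^2\leq1/q .
\end{equation}

For $u\in[q]^K$, let $\tau_u$ be the average of $V_l$ over the product of the blocks $u_1,\dots,u_K$, and let $\Xi_u=\sqrt{\tau_u}$. On random families $f=(f_u)$ use the norm $\tn{f}^2=\E\avg_u\|f_u\|_2^2$. Let $\hat\Pi^i$ act by $(\hat\Pi^if)_u=\hat\Pi^i_{u_i}f_u$, and let $\sA_i$ average over $u_i$. These maps are contractions, and $\hat\Pi^i$ commutes with $\sA_j$ for $j\neq i$.

In the expression for $p$, replace $\Pi^i_{l_i}$ by $\hat\Pi^i_{b(l_i)}$ in the order $i=K,\dots,1$. At each step the factor to the right depends only on the codebooks, so \eqref{block} applies. Since $\|A\sqrt\rho\|_2^2$ is linear in $\rho$, we obtain
\begin{equation}\label{succ}
\sqrt p\geq\tn{\hat\Pi^K\cdots\hat\Pi^1\Xi}-K/\sqrt q .
\end{equation}

\emph{Step 3: the action of one measurement.} Fix $i$, with $\sigma$, $F_z$ and $\rho_z$ as in Step 1. Let $\omega_z$ be the output when sender $i$ sends $z$ and each other sender $j$ sends a uniform word of its block $u_j$. The average of $\omega_z$ over $u_{-i}$ is $\rho_z$, so $\omega_z\leq q^{K-1}\rho_z$. By \eqref{fine}, \eqref{block} and linearity in the state,
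\[
\E\avg_{u_{-i}}\avg_a\big\|(\one-\hat\Pi^i_{b(a)}-\sqrt\sigma F_{X_i(a)})\sqrt{\omega_{X_i(a)}}\big\|_2^2=O(\gamma_i).
\]
Use $\|A\omega\|_1\leq\|A\sqrt\omega\|_2$ for states $\omega$, and average within block $u_i$. This gives
\[
\E\avg_u\Big\|(\one-\hat\Pi^i_{u_i})\tau_u-\sqrt\sigma\avg_{a:\,b(a)=u_i}F_{X_i(a)}\omega_{X_i(a)}\Big\|_1=O(\sqrt{\gamma_i}).
\]

The inner average concentrates by a second-moment estimate, as in soft covering \cite{hayashi}. Given $X_{-i}$ and the partitions, its $n_i$ terms are independent and identically distributed, and
\[
\|F_z\omega_z\|_2^2\leq\|F_z\omega_zF_z^\dagger\|_\infty\leq q^{K-1}t=n_i/q .
\]
So its mean squared Hilbert--Schmidt distance from its conditional expectation is at most $1/q$. Put $\Omega=\sqrt\sigma\sum_zP^i(z)F_z\omega_z$, which does not depend on $u_i$. Since $\|\sqrt\sigma A\|_1\leq\|A\|_2$, we get
\[
\E\avg_u\|(\one-\hat\Pi^i_{u_i})\tau_u-\Omega\|_1=O(\sqrt{\gamma_i}).
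\]
Apply Lemma~\ref{root} for each realization and each $u_{-i}$, and average. The result is
\begin{equation}\label{act}
\tn{\hat\Pi^i\Xi-(1-\sA_i)\Xi}=O(\gamma_i^{1/4}).
\end{equation}

\emph{Step 4: all measurements.} We have $\hat\Pi^i\prod_{j<i}(1-\sA_j)\Xi=\prod_{j<i}(1-\sA_j)\hat\Pi^i\Xi$. So \eqref{act} and induction on $i$ give
\begin{equation}\label{all}
\tn{\hat\Pi^K\cdots\hat\Pi^1\Xi-\textstyle\prod_i(1-\sA_i)\Xi}=O\Big(\sum_i\gamma_i^{1/4}\Big).
\end{equation}

Given the partitions, the blocks of $X_i$ are independent copies of the list $Y_i$. Let $\zeta_u$ be the function $\prod_i(1-\sE_i)\xi$ evaluated at the blocks $u$. Then $\Xi_u-\zeta_u$ is a sum of terms, each constant in some $u_i$, and $\prod_i(1-\sA_i)$ annihilates these terms.

Each $\zeta_u$ has $\E\|\zeta_u\|_2^2=\theta(P,n)$. If $u_i\neq u'_i$, taking the expectation over block $u_i$ first shows $\E\tr\zeta_u^\dagger\zeta_{u'}=0$. As a projection on functions on $[q]^K$, the map $\prod_i(1-\sA_i)$ has rank $(q-1)^K$. Therefore
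\[
\tn{\textstyle\prod_i(1-\sA_i)\Xi}^2=(1-1/q)^K\,\theta(P,n).
\]
With \eqref{succ} and \eqref{all}, this yields $p\geq\theta(P,n)-O(\sum_i\gamma_i^{1/4})$. Some realization of the codebooks has success probability at least $p$.
\end{proof}

It remains to choose the lengths $n_i$ so that all $\gamma_i$ are small.

\begin{proof}[Proof of Theorem \ref{conv}]
Put $c=q^{(K+3)q}$ and $N_i=\lfloor\log M_i/(c\log(2|\alz_i|))\rfloor$.

If $N_i=0$, it is enough to have $L_i=1$. We fix one ID-message of each such sender and regard its encoder as part of the channel. Once a code for the other senders is found, these random inputs can be replaced by fixed words without increasing $\bar e$. At most $K'$ senders remain, and if none remains the claim is trivial. So assume that all $N_i\geq1$, and let $K$ denote the number of remaining senders. We still have $c\geq q^{(K+3)q}$.

Choose $m\in[M]$ and $j\in\{0,\dots,q-1\}^K$ uniformly and independently. Take $P=P_m$ and $n_i=N_iq^{(K+3)j_i}$. Since $qn_i\leq cN_i$, we have $q|\alz_i|^{qn_i}\leq(2|\alz_i|)^{qn_i}\leq M_i$. So Lemma~\ref{large} applies for every $j$.

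For fixed $m$ and $j_{-i}$, the function $\beta_i$ is fixed and takes values in $[0,1]$. The $q$ intervals $[n_iq^{-K},n_iq^3]$ are consecutive, so the differences in $\gamma_i$ telescope and $\avg_{j_i}\gamma_i\leq2/q$.

Now average Lemma~\ref{code} over $m$ and $j$, using the concavity of $x^{1/4}$. For some $m$ and $j$ we obtain a code with
\[
\bar e\leq e_1+Ke_2+O(q^{-1/4}),\qquad L_i\geq2N_i\geq N_i+1 .
\]
Choose $q$ so that the last error term is at most $\eta$, and note that $\log(2|\alz_i|)\leq k\log(2|\alx_i|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem~\ref{ach}, only the last inclusion is left. Apply Theorem~\ref{conv} at each block-length, with $\eta\to0$ so slowly that $\log c(K,\eta)=o(k)$.
\end{proof}

For memoryless channels we need the strong converse for transmission. For two senders it is due to Ahlswede and Cai \cite{ac}. We include a proof for all $K$ by their wringing method, in a variational form related to \cite{kosut}.

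\begin{lemma}\label{wring}
If $W$ is memoryless and $\lambda<1$, then $C(W,\lambda)=C(W)$.
\end{lemma}

\begin{proof}
Put $g=(1-\lambda)/3$, fix $s\in(0,1)$, and take a deterministic code with $\bar e\leq1-2g$. Let $\nu$ be the uniform distribution on $[L]$. The set $G$ of tuples decoded correctly with probability at least $g$ has $\nu(G)\geq g$.

Choose a nonempty product set $\Gamma\subseteq[L]$ maximizing $\nu(G\cap\Gamma)/\nu(\Gamma)^{1-s}$. The maximum is at least $g$, so $\nu(\Gamma)^s\geq g$ and $\nu(G\cap\Gamma)\geq g^{1/s}$. Let $p_t$ and $\pi_t$ be the laws of the $t$-th input letters when $l$ is uniform on $G\cap\Gamma$ and on $\Gamma$, respectively. Then $\pi_t$ is a product distribution. Prescribing the $t$-th letters cuts out a product subset of $\Gamma$, so maximality gives
\begin{equation}\label{near}
p_t(x)\leq\pi_t(x)^{1-s}\leq\pi_t(x)+s .
\end{equation}

Fix $J\subseteq[K]$, let $d=\dim\hi$, and put $\sigma_t(x_{J^c})=(1-s)W(\pi_{t,J},x_{J^c})+s\one/d$. Let $\sigma_l$ be the tensor product of these states along the codewords of $l$. It depends only on $l_{J^c}$, so $\sum_l\tr D_l\sigma_l\leq\prod_{i\notin J}L_i$. Hence
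\[
\avg_{l\in G\cap\Gamma}\tr D_l\sigma_l\leq g^{-1/s}\prod_{i\in J}L_i^{-1}.
\]

For $\alpha\in(1,2]$, the R\'enyi divergence $D_\alpha(\rho\|\sigma)=\frac1{\alpha-1}\log\tr\rho^\alpha\sigma^{1-\alpha}$ is additive and satisfies data processing \cite{petz}. Thus $\tr D_l\rho\geq g$ implies $-\log\tr D_l\sigma_l\leq D_\alpha(\rho\|\sigma_l)+\frac\alpha{\alpha-1}\log\frac1g$. Jensen's inequality now gives
\[
\sum_{i\in J}\log L_i\leq\sum_{t=1}^k\sum_xp_t(x)D_\alpha\big(W(x)\|\sigma_t(x_{J^c})\big)+\Big(\frac1s+\frac\alpha{\alpha-1}\Big)\log\frac1g .
\]

On the compact set of states $\sigma\geq s\one/d$, Dini's theorem shows that $D_\alpha(W(x)\|\sigma)$ decreases uniformly to the relative entropy $D(W(x)\|\sigma)\leq\log(d/s)$ as $\alpha\downarrow1$. By \eqref{near} and the operator monotonicity of the logarithm,
\[
\sum_xp_t(x)D\big(W(x)\|\sigma_t(x_{J^c})\big)\leq I_{\pi_t}(X_J;B|X_{J^c})-\log(1-s)+s\log(d/s)\prod_i|\alx_i| .
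\]
The $\pi_t$ do not depend on $J$. Choose $s$ small, then $\alpha$ close to one, then $k$ large. Every $R\in C(W,\lambda)$ then satisfies \eqref{region} with $w_t=1/k$, up to an arbitrarily small error. Hence $R\in C(W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
By Lemma~\ref{wring}, both ends of the chain in Theorem~\ref{main} equal $C(W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}, converse part]
Let $R\in\cid(W,\lambda_1,\lambda_2)$. Keep a single message of sender $2$ and apply Theorem~\ref{conv} with $K'\leq1$. This gives $(R_1,0)\in C(W,\lambda_1+\lambda_2)=C(W)$. The same holds for $(0,R_2)$, so $R\in\rect(W)$. This settles (i) and the channel $S_2$.

For the channel $x_1\oplus x_2$, suppose $R_1+R_2>1$. Both rates are at most one, so both are positive. Choose $r_i\in(0,R_i)$ with $r_1+r_2>1$. Call a word $x$ heavy for $P^i_{m_i}$ if $P^i_{m_i}(x)>2^{-kr_i}$, and light otherwise. Write $P^i_{m_i}=H_i+G_i$ for the heavy and light parts, and let $p_i$ be the mass of $G_i$. The output distribution is the convolution $P^1_{m_1}*P^2_{m_2}$.

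Fix $m_2$. Draw $N=\lceil k2^{kr_1}\rceil$ independent samples from $P^1_{m_1}$ and mark each as heavy or light. Let $\hat H$ and $\hat G$ be the two parts of the empirical distribution. There are at most $2^{kr_1}$ heavy words, and $\|G_2\|_2^2\leq2^{-kr_2}$. The Cauchy--Schwarz inequality therefore gives
\[
\E\|\hat H-H_1\|_1+\E\|(\hat G-G_1)*G_2\|_1\leq\sqrt{2^{kr_1}/N}+\sqrt{2^{k(1-r_2)}/N}=o(1).
\]

Assign to each $m_1$ a marked sample for which the sum of the two distances obeys this bound. There are at most $2^{(k+1)N}=o(M_1)$ marked samples. So all but a fraction $o(1)$ of the $m_1$ share theirs with another message $m_1'$, whose parts we denote by $H_1'$ and $G_1'$. For these, $\|H_1-H_1'\|_1=o(1)$ and $\|(G_1-G_1')*G_2\|_1=o(1)$, and $G_1'$ has mass $p_1+o(1)$. Hence
\[
1-e_1-e_2\leq\tfrac12\|(P^1_{m_1}-P^1_{m_1'})*P^2_{m_2}\|_1\leq\tfrac12\|(G_1-G_1')*H_2\|_1+o(1)\leq p_1(1-p_2)+o(1).
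\]

By symmetry, $1-e_1-e_2\leq p_2(1-p_1)+o(1)$ for all but a fraction $o(1)$ of the message pairs. Some pair satisfies both bounds. The product of $p_1(1-p_2)$ and $p_2(1-p_1)$ is at most $1/16$, so one of them is at most $1/4$. This forces $\lambda_1+\lambda_2\geq3/4$, contrary to the assumption of (ii).
\end{proof}

\end{document}
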